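\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Mean width of circumscribed random polytopes]{Dimension-free bounds for the mean width of circumscribed random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random polytope, mean width, approximation, log-concave measure, flag}
\subjclass[2020]{Primary 52A22, Secondary 60D05, 52A23, 52A27}

\begin{abstract}
Let $K^{(n)}$ be the random polytope cut out by $n$ independent isotropic halfspaces containing a convex body $K\subset\R^d$. We show that the expected excess of its mean width equals, up to an absolute factor, the excess of an explicit deterministic body. The factor lies between $1/e-o(1)$ and $1$, as $d\to\infty$, uniformly in $K$ and in the admissible $n$, and both constants are optimal. The lower bound rests on a sharp estimate for the number of log-concave random points needed to capture a given point in their convex hull. We also prove the asymptotic formulas that B\"or\"oczky and Schneider conjectured for arbitrary polytopes, and we show that only polytopes attain the smallest order of approximation.
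\end{abstract}

\maketitle

\section{Introduction and Results}\label{sect1}

A convex body can be approximated at random from the inside, by the convex hull of random points, or from the outside, by an intersection of random halfspaces. The second model goes back to R\'enyi and Sulanke \cite{RS68}. Its mean width was estimated in all dimensions by B\"or\"oczky and Schneider \cite{BS10}, with constants depending on the body and on the dimension. Here we determine the expected excess of the mean width for every convex body up to an absolute factor, and we find the optimal range of this factor in high dimensions.

Let $K\subset\R^d$, $d\ge2$, be a convex body with interior points and support function $h(K,\cdot)$. Its mean width is $W(K)=2\int h(K,u)\,\omega(\D u)$, where $\omega$ is the uniform probability measure on $S^{d-1}$. We write $B^d$ for the unit ball, $V$ for volume, and $K_1:=K+B^d$. For independent uniform points $(u_i,s_i)$ of $S^{d-1}\times[0,1]$, put
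\[ H_i^-:=\{x:\langle x,u_i\rangle\le h(K,u_i)+s_i\},\qquad K^{(n)}:=K_1\cap\bigcap_{i=1}^nH_i^-. \]
This is the model of \cite{BS10}. It has a Poisson version that needs no window $K_1$. If the $(u_i,s_i)$ form a Poisson process on $S^{d-1}\times(0,\infty)$ with intensity $n\,\omega(\D u)\,\D s$, then $Z_K^{(n)}:=\bigcap_iH_i^-$ is the \emph{$K$-cell} of a stationary isotropic Poisson hyperplane process.

The main result of \cite{BS10} states that, for large $n$,
\begin{equation}\label{BS}
c(K)\,n^{-1}\ln^{d-1}n<\E W(K^{(n)})-W(K)<C(K)\,n^{-2/(d+1)}.
\end{equation}
The left order was shown there to be attained by simplicial polytopes. B\"or\"oczky, Fodor and Hug \cite{BFH10} computed the limit of $n^{2/(d+1)}(\E W(K^{(n)})-W(K))$ for every $K$; it vanishes if the Gauss curvature is zero almost everywhere. Schneider \cite{Sch19} and Hug and Schneider \cite{HS} carried (\ref{BS}) over to $K$-cells.

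Following \cite{BS10}, we consider
\[ w(x):=W({\rm conv}(K\cup\{x\}))-W(K),\qquad K[t]:=\{x\in\R^d:w(x)\le t\}. \]
In that paper, the expected excess is bounded from below by a multiple of $W(K[1/n])-W(K)$. A reverse estimate, with a constant depending on $K$ and $d$, can be derived by polarity from the work of B\'ar\'any and Larman \cite{BL88}. We show that the right level is $2d/n$, and that at this level the dependence on $K$ and $d$ disappears. Let $\E K^{(n)}$ be the convex body with support function $\E h(K^{(n)},\cdot)$, and let
\[ \rho_n(K):=\frac{\E W(K^{(n)})-W(K)}{W(K[2d/n])-W(K)}. \]

\begin{thrm}\label{t1}
There are numbers $c_d\ge 1/(4d)$, depending only on $d$, with $\lim_{d\to\infty}c_d=1/e$, such that for every convex body $K\subset\R^d$ and every $n$ with $K[2d/n]\subset K_1$,
\begin{equation}\label{main}
c_d\le\rho_n(K)\le1.
\end{equation}
More precisely,
\begin{equation}\label{incl}
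(1-c_d)K+c_dK[2d/n]\subset\E K^{(n)}\subset K[2d/n].
\end{equation}
The upper estimates hold for all $n$. With $Z_K^{(n)}$ in place of $K^{(n)}$, all these estimates hold for every $n>0$.

The constants $1/e$ and $1$ are optimal, since for every $d$-polytope $P$ and for the ball we have
\begin{equation}\label{sharp}
\lim_{n\to\infty}\rho_n(P)=\Big(\frac d{d+1}\Big)^{d-1},\qquad
\liminf_{n\to\infty}\rho_n(B^d)\ge\Big(1-\frac1d\Big)d^{-4/(d+1)}.
\end{equation}
\end{thrm}

In particular, $\inf_dc_d>0$. The condition $K[2d/n]\subset K_1$ holds for all large $n$; it says that the window does not cut off the comparison body. By polarity and \cite{BL88}, the order of $W(K[t])-W(K)$ lies between $t\ln^{d-1}(1/t)$ and $t^{2/(d+1)}$, so (\ref{main}) contains (\ref{BS}).

The main difficulty is the lower bound. It is closely tied to a question about convex hulls. For a probability measure on $\R^d$, the \emph{depth} $q(x)$ is the infimum of the measures of the closed halfspaces containing $x$. Let $N(x)$ be the least sample size for which the convex hull of the sample contains $x$ with probability at least $1/2$. Hayakawa, Lyons and Oberhauser \cite{HLO} proved that $1/2\le q(x)N(x)\le3d+1$; see Pafis \cite{Paf} for recent applications to log-concave measures. For such measures we remove the gap of order $d$.

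\begin{thrm}\label{t2}
Let $0<\theta<1/e$. There are numbers $\varepsilon_d\to0$, depending only on $\theta$ and $d$, with the following property. If $X_1,\dots,X_n$ are independent random points in $\R^d$ with a common log-concave density, and if $q(x)\le\theta d/n$, then
\[ \Prob(x\in{\rm conv}\{X_1,\dots,X_n\})\le\varepsilon_d. \]
This is false for every $\theta>1/e$.
\end{thrm}

Finally, we determine the exact constant on the left side of (\ref{BS}). For a $d$-polytope $P$, let $T(P)$ be the number of its flags, that is, of chains $F_0\subset\dots\subset F_{d-1}$ of faces with $\dim F_i=i$. Put $T(K):=\infty$ if $K$ is not a polytope. For the convex hull $P_n$ of $n$ uniform random points in $P$, the number of $k$-faces satisfies
\begin{equation}\label{BBR}
\E f_k(P_n)\sim\gamma_{d,k}T(P)\ln^{d-1}n,\qquad \gamma_{d,0}=\frac1{(d+1)^{d-1}(d-1)!},
\end{equation}
with $\gamma_{d,k}>0$ independent of $P$ (B\'ar\'any and Buchta \cite{BB93}, Reitzner \cite{Rei05}). For $P^{(n)}$ we count only the faces in the interior of $P+B^d$.

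\begin{thrm}\label{t3}
For every convex body $K\subset\R^d$,
\[ \lim_{n\to\infty}\frac n{\ln^{d-1}n}\big(\E W(K^{(n)})-W(K)\big)=\frac{2T(K)}{(d+1)^{d-1}(d-1)!}. \]
If $P$ is a $d$-polytope, then $\E f_{d-1-k}(P^{(n)})\sim\gamma_{d,k}T(P)\ln^{d-1}n$ for $0\le k\le d-1$.
\end{thrm}

For simplicial polytopes, the formulas for $W$, $f_0$ and $f_{d-1}$ were proved in \cite{BS10}, and their extension to all polytopes was conjectured there. Since $T(K)\ge(d+1)!$, with equality only for simplices, the limit is at least $2d(d+1)^{2-d}$, and only simplices attain this value.

\vspace{2mm}
\noindent{\bf Remark.} We do not determine the best constant $c_d$ in a fixed dimension, nor a numerical value for $\inf_dc_d$. In view of (\ref{sharp}), one may ask whether $c_d=(d/(d+1))^{d-1}$ is admissible.

\section{Proofs of Theorems \ref{t1}, \ref{t2}}\label{sec2}

The two optimality statements that involve polytopes are postponed to Section~\ref{sec4}. We have
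\[ w(x)=2\int(\langle x,u\rangle-h(K,u))_+\,\omega(\D u), \]
so $w$ is convex and vanishes precisely on $K$. For $x\in K_1$ we have $\Prob(x\notin H_i^-)=w(x)/2$. In the Poisson model, the expected number of halfspaces missing an arbitrary point $x$ is $nw(x)/2$. Fix $u\in S^{d-1}$ and put $\delta:=h(K[2d/n],u)-h(K,u)$. For (\ref{incl}) we must show that
\begin{equation}\label{dir}
c_d\delta\le\E h(K^{(n)},u)-h(K,u)\le\delta.
\end{equation}
Integration over $u$ then gives (\ref{main}).

For the upper bound we use the sampling argument of randomized linear programming \cite{GW01, CC05}. Order $\R^d$ lexicographically with respect to an orthonormal basis beginning with $u$, and let $x_n$ be the largest point of $K^{(n)}$. The convex set of points of $K_1$ larger than $x_{n+1}$ does not meet $\bigcap_{i\le n+1}H_i^-$. All the halfspaces contain $K$, so by Helly's theorem at most $d$ of them already exclude this set. Hence there are at most $d$ indices $i\le n+1$ for which the deletion of $H_i^-$ changes the largest point. By symmetry,
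\[ \tfrac12\E w(x_n)=\Prob(x_n\notin H_{n+1}^-)\le\frac d{n+1}. \]
Jensen's inequality gives $\E x_n\in K[2d/n]$. Since $\E h(K^{(n)},u)=\langle\E x_n,u\rangle$, the upper bound follows. For the largest point $x$ of $Z_K^{(n)}\cap(K+RB^d)$, the same count and the Mecke formula give $\frac n2\E w(x)\le d$. We conclude as before and let $R\to\infty$.

We turn to the lower bound. If $K[t]\subset K_1$, a point of $K[t]$ belongs to $K^{(n)}$ with probability at least $1-nt/2$. Therefore
\begin{equation}\label{easy}
\E h(K^{(n)},u)-h(K,u)\ge(1-nt/2)\big(h(K[t],u)-h(K,u)\big).
\end{equation}
For $Z_K^{(n)}$ this holds for all $t$. By the convexity of $w$,
\begin{equation}\label{conv}
(1-\theta)K+\theta K[2d/n]\subset K[2\theta d/n]\qquad(0\le\theta\le1).
\end{equation}
The choice $t=1/n$, $\theta=1/(2d)$ shows that $c_d=1/(4d)$ is admissible. For $K=B^d$, the function $w(x)$ is asymptotic to a multiple of $(\|x\|-1)^{(d+1)/2}$ as $\|x\|\downarrow1$. Thus $W(B^d[t])-2$ is asymptotic to a multiple of $t^{2/(d+1)}$, and (\ref{easy}) with $t=2/(dn)$ gives the second part of (\ref{sharp}).

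For large $d$ we need the following result, which is proved in Section \ref{sec3}.

\begin{prop}\label{prop}
Let $0<\theta<1/e$. Let $\Xi$ be a Poisson process in $\R^D$ whose intensity measure $\Lambda$, possibly infinite, has a log-concave density. Let $f$ be a linear functional with $\Lambda(f\ge0)\le\theta D$ and $\Lambda(f<0)>0$, and let $U$ be a linear subspace of dimension at most $2$. Then, with probability at least $1-\varepsilon_D$, there is a linear functional $\tilde f$ such that
\[ \tilde f=f\text{ on }U,\qquad \tilde f<0\text{ on }\Xi,\qquad \Lambda(\tilde f\ge0)\le D-1. \]
Here $\varepsilon_D$ depends only on $\theta$ and $D$ and tends to $0$ as $D\to\infty$.
\end{prop}

The invariant measure on hyperplanes is not log-concave, but it is the image of a log-concave measure. Fix $\theta<1/e$ and $\epsilon>0$ with $(1+\epsilon)\theta<1/e$, and put $n':=(1+\epsilon)n$. Let $\gamma$ be the standard Gaussian density on $\R^d$, and let $\Lambda$ be the measure on $\R^d\times\R$ with the log-concave density
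\[ (g,s)\mapsto n'\Big(\int\|x\|\gamma(x)\,\D x\Big)^{-1}\gamma(g)\,{\bf 1}\{s\ge h(K,g)\}. \]
The map $(g,s)\mapsto(g,s-h(K,g))/\|g\|$ sends $\Lambda$ to $n'\omega(\D u)\,\D s$. Writing $f_x(g,s):=\langle x,g\rangle-s$, we may therefore realize $Z_K^{(n')}$ as $\{x:f_x\le0\text{ on }\Xi\}$, and we have $\Lambda(f_x\ge0)=n'w(x)/2$.

By (\ref{conv}), there is $x\in K[2\theta d/n]$ with $\langle x,u\rangle=h(K,u)+\theta\delta$. We apply Proposition \ref{prop} with $D=d+1$, the constant $(1+\epsilon)\theta$, the functional $f_x$, and the subspace $U$ spanned by $(o,1)$ and $(u,0)$. The resulting functional has the form $\tilde f=f_z$ with $\langle z,u\rangle=\langle x,u\rangle$. Hence, with probability $1-o(1)$ as $d\to\infty$, there is a point
\begin{equation}\label{z}
z\in Z_K^{(n')}\cap K[2d/n]\quad\text{with}\quad\langle z,u\rangle=h(K,u)+\theta\delta.
\end{equation}
The term $o(1)$ does not depend on $K$, $n$ or $u$.

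We may couple the $K$-cells so that $Z_K^{(n')}\subset Z_K^{(n)}$, and then (\ref{z}) bounds $\E h(Z_K^{(n)},u)-h(K,u)$ from below by $(1-o(1))\theta\delta$. Now suppose that $K[2d/n]\subset K_1$. As $w$ is continuous and $w\le2$ on $K_1$, this forces $n\ge d$. The number of Poisson points with $s_i\le1$ has mean $(1+\epsilon)n$, so it is at least $n$ with probability $1-O(\epsilon^{-2}d^{-1})$. On this event we can use $n$ of them to generate $K^{(n)}$. Then $z\in K^{(n)}$, and we obtain the same lower bound for $K^{(n)}$. Since $\theta<1/e$ was arbitrary, (\ref{dir}) holds with numbers $c_d\to1/e$.

To prove the estimate of Theorem \ref{t2}, we may assume that $x=o$. If $n\le d$, the probability is zero. Otherwise, choose a linear functional $f$ with $\Prob(f(X_1)\ge0)=q(o)\le\theta d/n<1$. Apply Proposition \ref{prop} with $\Lambda$ equal to $(1+\epsilon)n$ times the law of $X_1$. With probability $1-o(1)$, the process has at least $n$ points and lies in an open halfspace that does not contain $o$. This gives the assertion.

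\section{A strongly convex minimization problem}\label{sec3}

We shall obtain $\tilde f$ by tilting $f$ in a random direction, which solves a penalized version of the system of inequalities $\tilde f<0$. For Gaussian data, the solvability of such systems is described by Gardner's capacity formula \cite{Gar88}. Universality results such as \cite{MS22} assume that the relevant marginals of the data are nearly Gaussian. A log-concave vector need not have this property in all directions, although it does in most \cite{Kla07}. We therefore constrain the random direction to have mean zero, and we prove by Stein's method that its marginal is nearly Gaussian. The leave-one-out expansions follow the method of El Karoui \cite{EK18}.

In this section, all objects depend on a dimension $p\to\infty$. For a random number or vector $X$, we write $X\prec b$, or $X=O_\prec(b)$, if $(\E\|X\|^k)^{1/k}\le p^{o(1)}b$ for every fixed $k$. Such bounds can be added and multiplied. They are preserved under taking the maximum of at most $p^2$ variables that satisfy them uniformly. A Borel function $\phi(t,x)$ on $\R^2$ is called \emph{admissible} if it is smooth in $x$ and $\sup|\partial_x^k\phi|\le p^{o(1)}$ for each fixed $k\ge0$; we put $\phi':=\partial_x\phi$. A random vector is \emph{isotropic} if it is centered and has identity covariance. By $\zeta$ we denote a standard normal variable independent of everything else.

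\begin{lem}\label{lem1}
Let $0<\theta<1/e$, and let $(t,y)$ be a random vector in $\R\times\R^p$ with $y$ isotropic and log-concave. Suppose that $1\le N\le p^{1+o(1)}$ and
\begin{equation}\label{tail}
N\,\Prob(t\ge r)\le\theta p\,e^{-r}\qquad\text{for all }r\in\R.
\end{equation}
Let $(t_i,y_i)$, $1\le i\le N$, be further independent copies of $(t,y)$. For large $p$, there are a random vector $a\in\R^p$, depending only on these copies, and a number $\sigma\in[0,\sqrt2]$ such that:
\begin{enumerate}
\item[(i)] with probability tending to $1$, we have $t_i+\langle a,y_i\rangle<0$ for all $i$;
\item[(ii)] $\E[\phi(t,\langle a,y\rangle)\mid a]-\E\phi(t,\sigma\zeta)\prec p^{-1/2}$ for every admissible $\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
We use three standard tools. Matrix norms are operator norms, except for the Hilbert--Schmidt norm $\|\cdot\|_{HS}$.

(A) If $B$ is a random matrix independent of $y$ and $\|B\|_{HS}\prec b$, then $By\prec b$. If $B$ is square, then also $\langle By,y\rangle-\tr B\prec b$. The first bound follows from Borell's lemma, by which all moments of a seminorm of a log-concave vector are comparable \cite{BGVV}. For the second, Klartag's bound $C\ln p$ for the Poincar\'e constant of $y$ \cite{Kla23} gives ${\rm Var}\langle By,y\rangle\le4C\ln p\,\|B\|_{HS}^2$ for fixed $B$. The moments of a quadratic polynomial in $y$ are comparable, with constants independent of $p$ \cite{CW01}.

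(B) We have $\|\sum_jy_jy_j^{\top}\|\prec p$. Indeed, Rudelson's inequality \cite{Rud99} bounds the expectation by $C(N+\ln p\;\E\max_j\|y_j\|^2)$, and Borell's lemma for the log-concave matrix $(y_1,\dots,y_N)$ gives the higher moments. Consequently, $\max_j|\rho_j|\prec b$ implies $\sum_j\rho_jy_j\prec pb$ and $\|\sum_j\rho_jy_jy_j^\top\|\prec pb$.

(C) Let $F$ and $F_i$ be vector-valued functions of the sample, where $F_i$ does not depend on the $i$th point. If $F-F_i\prec b$ uniformly in $i$, then $F-\E F\prec p^{1/2}b$. This is Burkholder's inequality in Hilbert space for the Doob martingale of $F$, whose differences are $O_\prec(b)$.

\medskip
\emph{Step 1: the vector $a$.}
Fix $\eta\in(0,1)$ with $\theta e^{1+\eta}<1$, and a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-\eta]$ and $\chi=1$ on $[0,\infty)$. For $0\le\beta\le\ln^3p$, put
\[ \ell(r):=\beta\int_{-\infty}^r\chi(s)\,\D s,\qquad L(b):=\frac p2\|b\|^2+\sum_{j=1}^N\ell(t_j+\langle b,y_j\rangle). \]
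Let $a$ minimize $\E L(a)$ among the square integrable functions of the sample with $\E a=o$. The functional is finite by (\ref{tail}), continuous and strongly convex. Hence $a$ exists and is unique, and therefore symmetric in the sample points. The first-order condition says that
\begin{equation}\label{foc}
\nabla L(a)=\xi\quad\text{almost surely, for a deterministic vector }\xi.
\end{equation}
Put $\sigma^2:=\E\|a\|^2$. By strong convexity, $\sigma$ is a continuous function of $\beta$, and it vanishes at $\beta=0$. Steps 2--5 are valid for an arbitrary choice of $\beta=\beta_p\in[0,\ln^3p]$.

\medskip
\emph{Step 2: leaving out one point.}
Let $L_i$ be $L$ without its $i$th summand, and define $a_i$ by $\nabla L_i(a_i)=\xi$. Write
\[ A_i(b):=\nabla^2L_i(b),\quad G_i:=A_i(a_i)^{-1},\quad r_i:=t_i+\langle a,y_i\rangle,\quad\delta_i:=a-a_i. \]
Then $a_i$ and $G_i$ do not depend on the $i$th point, and $\|G_i\|\le1/p$. By (\ref{foc}), $\nabla L_i(a)=\xi-\ell'(r_i)y_i$. On the other hand, Taylor's formula gives
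\[ \nabla L_i\big(a_i-\ell'(r_i)G_iy_i\big)=\xi-\ell'(r_i)y_i+\sum_{j\ne i}\rho_jy_j,\qquad|\rho_j|\le p^{o(1)}\langle G_iy_j,y_i\rangle^2. \]
By (A), $\rho_j\prec p^{-1}$, and by (B) the last sum is $O_\prec(1)$. Since $\nabla^2L_i\ge pI$, we conclude that
\begin{equation}\label{loo}
\delta_i=-\ell'(r_i)G_iy_i+O_\prec(p^{-1}).
\end{equation}
Together with (A), this yields
\begin{equation}\label{deloc}
\delta_i\prec p^{-1/2},\qquad B\delta_i\prec p^{-1}b
\end{equation}
for every random matrix or row vector $B$ that is independent of the $i$th point and satisfies $\|B\|_{HS}\prec b$. In particular, $\langle y_j,\delta_i\rangle\prec p^{-1/2}$ for $j\ne i$. By (C), $a\prec1$, and so $\sigma\le p^{o(1)}$.

\medskip
\emph{Step 3: normal approximation.}
For admissible $\phi$ and fixed $b\in\R^p$, let
\[ c_\phi(b):=\E\phi(t,\langle b,y\rangle),\qquad v(b):=\E[\phi(t,\langle b,y\rangle)\,y]. \]
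By isotropy, the gradient and the Hessian of $c_\phi$ have norm at most $p^{o(1)}$. Hence (\ref{deloc}) gives $c_\phi(a)-c_\phi(a_i)\prec p^{-1}$, and by (C),
\begin{equation}\label{conc}
c_\phi(a)-\E c_\phi(a)\prec p^{-1/2},\qquad c_\phi(a_i)-\E c_\phi(a)\prec p^{-1/2}.
\end{equation}
The derivative of $v$ at $b$ is $c_{\phi'}(b)I+B(b)$, where $B(b):=\E[\phi'(t,\langle b,y\rangle)(yy^\top-I)]$. For every fixed matrix $M$, (A) gives
\[ |\tr(MB(b))|\le\sup|\phi'|\;\E|\langle My,y\rangle-\tr M|\le p^{o(1)}\|M\|_{HS}, \]
so $\|B(b)\|_{HS}\le p^{o(1)}$. The remainder in the first-order expansion of $v(b+\delta)$ has norm at most $p^{o(1)}\|\delta\|^2$, because $\E|\langle e,y\rangle|\langle\delta,y\rangle^2\le C\|\delta\|^2$ for unit vectors $e$. Put $\bar c:=\E c_{\phi'}(a)$ and $F(b):=v(b)-\bar c\,b$. By (\ref{deloc}) and (\ref{conc}),
\[ F(a)-F(a_i)=(c_{\phi'}(a_i)-\bar c)\delta_i+B(a_i)\delta_i+O_\prec(p^{-1})\prec p^{-1}. \]
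Thus $F(a)-\E F(a)\prec p^{-1/2}$. Since $\E a=o$, it follows that $\E\langle a,F(a)\rangle\prec p^{-1/2}$. With $X:=\langle a,y\rangle$, this reads
\begin{equation}\label{stein}
\E[X\phi(t,X)]-\sigma^2\E\phi'(t,X)\prec p^{-1/2}.
\end{equation}
If $\psi$ is admissible, then so is
\[ \phi(t,x):=\int_0^1\E\psi'\big(t,sx+\sigma\sqrt{1-s^2}\,\zeta\big)\,\D s, \]
where the expectation is over $\zeta$ only. Gaussian integration by parts shows that
\[ x\phi(t,x)-\sigma^2\phi'(t,x)=\psi(t,x)-\E\psi(t,\sigma\zeta) \]
for all real $t,x$. From (\ref{stein}) and (\ref{conc}) we now obtain
\begin{equation}\label{gauss}
c_\psi(a)-\E\psi(t,\sigma\zeta)\prec p^{-1/2},\qquad c_\psi(a_i)-\E\psi(t,\sigma\zeta)\prec p^{-1/2}.
\end{equation}
The first of these estimates is (ii).

\medskip
\emph{Step 4: the trace of the inverse Hessian.}
Let $A:=\nabla^2L(a)$ and $\tau:=\E\tr A^{-1}\in(0,1]$. As $A=A_i(a)+\ell''(r_i)y_iy_i^\top$, we have $|\tr A^{-1}-\tr A_i(a)^{-1}|\le1/p$. Put $\Delta:=A_i(a)-A_i(a_i)$ and $r_{ij}:=t_j+\langle a_i,y_j\rangle$. By (\ref{deloc}),
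\[ \Delta=\sum_{j\ne i}\big(\ell'''(r_{ij})\langle y_j,\delta_i\rangle+O_\prec(p^{-1})\big)y_jy_j^\top, \]
so $\|\Delta\|\prec p^{1/2}$ by (B). In the identity
\[ A_i(a)^{-1}=G_i-G_i\Delta G_i+G_i\Delta A_i(a)^{-1}\Delta G_i, \]
the last term has norm $O_\prec(p^{-2})$ and hence trace $O_\prec(p^{-1})$. Moreover, since $\|G_iy_j\|^2\prec p^{-1}$,
\[ \tr(G_i\Delta G_i)=\langle b_i,\delta_i\rangle+O_\prec(p^{-1}),\qquad b_i:=\sum_{j\ne i}\ell'''(r_{ij})\|G_iy_j\|^2y_j. \]
The vector $b_i$ is independent of the $i$th point, and $b_i\prec1$ by (B). So (\ref{deloc}) gives $\tr A^{-1}-\tr G_i\prec p^{-1}$, and (C) gives $\tr G_i-\tau\prec p^{-1/2}$. Using (A), $\|G_i\|_{HS}\le p^{-1/2}$ and $\|A_i(a)^{-1}-G_i\|\prec p^{-3/2}$, we arrive at
\begin{equation}\label{tau}
\langle G_iy_i,y_i\rangle-\tau\prec p^{-1/2},\qquad\tau_i:=\langle A_i(a)^{-1}y_i,y_i\rangle=\tau+O_\prec(p^{-1/2}).
\end{equation}

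\medskip
\emph{Step 5: two equations for $\sigma$ and $\tau$.}
Put $s_i:=t_i+\langle a_i,y_i\rangle$. By (\ref{loo}) and (\ref{tau}),
\begin{equation}\label{prox}
r_i+\tau\ell'(r_i)=s_i+O_\prec(p^{-1/2}).
\end{equation}
Let $J$ be the inverse of the map $r\mapsto r+\tau\ell'(r)$, and let $\kappa:=\ell'\circ J$. Then $J$ is $1$-Lipschitz, so $r_i=J(s_i)+O_\prec(p^{-1/2})$. The function $\kappa(t+x)$ is admissible. Further, $\tau\kappa(s)=s-J(s)$ and $\kappa'=\ell''(J)/(1+\tau\ell''(J))$. Since $J(s)=s$ for $s\le-\eta$, we get
\begin{equation}\label{kappa}
0\le\tau\kappa(s)\le(s+\eta)_+,\qquad0\le\tau\kappa'(s)\le{\bf 1}\{s>-\eta\}.
\end{equation}
Write $s:=t+\sigma\zeta$. By the Sherman--Morrison formula,
\[ p=\tr(A^{-1}A)=p\tr A^{-1}+\sum_{i=1}^N\frac{\ell''(r_i)\tau_i}{1+\ell''(r_i)\tau_i}. \]
Taking expectations and using (\ref{tau}) and (\ref{gauss}), we obtain
\begin{equation}\label{eq1}
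p=p\tau+N\tau\,\E\kappa'(s)+O(p^{1/2+o(1)}).
\end{equation}
Next, (\ref{foc}) and $\E a=o$ give $p\sigma^2=-N\,\E[\ell'(r_1)\langle a,y_1\rangle]$. Up to errors $O_\prec(p^{-1/2})$, we have $\ell'(r_1)=\kappa(s_1)$ and $\langle a,y_1\rangle=\langle a_1,y_1\rangle-\tau\kappa(s_1)$. The pair $(t_1,\langle a_1,y_1\rangle)$ has the same law as $(t,\langle a_1,y\rangle)$, and $\langle a_1,y\rangle-X\prec p^{-1/2}$. Therefore (\ref{stein}) and (\ref{gauss}) yield
\begin{equation}\label{eq2}
p\sigma^2=N\tau\,\E\kappa(s)^2-N\sigma^2\E\kappa'(s)+O(p^{1/2+o(1)}).
\end{equation}
Adding $\sigma^2$ times (\ref{eq1}) to $\tau$ times (\ref{eq2}), we find that
\[ p\sigma^2=N\,\E(\tau\kappa(s))^2+o(p). \]
By (\ref{tail}), $N\Prob(s+\eta\ge r)\le\theta p\,e^{\eta+\sigma^2/2}e^{-r}$ for all $r$. With (\ref{kappa}), the last equation and (\ref{eq1}) give
\begin{equation}\label{key}
\sigma^2\le2\theta e^{\eta+\sigma^2/2}+o(1),\qquad\tau\ge1-\theta e^{\eta+\sigma^2/2}-o(1).
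\end{equation}

\medskip
\emph{Step 6: conclusion.}
As $\theta e^{1+\eta}<1$, the first inequality in (\ref{key}) excludes the value $\sigma^2=2$ for all $\beta\in[0,\ln^3p]$, once $p$ is large. By continuity in $\beta$, we have $\sigma^2<2$ on this whole interval. Now fix $\beta=\ln^3p$. By the second inequality, $\tau$ is bounded away from zero.

With probability tending to $1$, the following bounds hold for all $i$: $t_i\le2\ln p$, by (\ref{tail}); $\|a_i\|\le\ln p$, by Markov's inequality and (\ref{deloc}); and $\langle a_i,y_i\rangle\le C\|a_i\|\ln p$, since the marginals of $y_i$ have exponential tails. Then the right side of (\ref{prox}) is $O(\ln^2p)$ from above, for all $i$, with probability tending to $1$. If $r_i\ge0$, the left side is at least $\tau\ln^3p$, which is impossible for large $p$. This proves (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
It suffices to consider an arbitrary sequence of data with $D\to\infty$. If $\Lambda(f\ge0)=0$, we take $\tilde f=f$. Otherwise we may assume that $\Lambda(f\ge0)=\theta D$, because enlarging the intensity only strengthens the assertion. By the Pr\'ekopa--Leindler inequality, $r\mapsto\Lambda(f\ge r)$ is finite and log-concave. As $\Lambda(f<0)>0$, its logarithm has a negative supergradient at $0$. After multiplying $f$ by a positive number, we thus have
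\begin{equation}\label{exp}
\Lambda(f\ge r)\le\theta De^{-r}\qquad(r\in\R).
\end{equation}

Put $R:=(\ln D)^{3/4}$, $S:=(\ln D)^{2/3}$, $\Omega:=\{f\ge-R\}$ and $M:=\Lambda(\Omega)$, so that $\theta D\le M\le D^{1+o(1)}$. Let $X$ have the log-concave law $M^{-1}\Lambda|_\Omega$, and let $p:=D-3$. Among the linear functionals vanishing on $U$ and at $\E X$, choose $p$ that are orthonormal with respect to the law of $X$. They form a linear map $Y:\R^D\to\R^p$, and $y:=Y(X)$ is isotropic and log-concave. Put $t:=f(X)$.

Fix $\theta'\in(\theta,1/e)$. With probability tending to $1$, the number $N$ of points of $\Xi$ in $\Omega$ satisfies $|N-M|\le M^{2/3}$. We condition on such a value of $N$. Then (\ref{tail}) holds with $\theta'$, by (\ref{exp}). Let $a$, $\sigma$, $\eta$, $\chi$ be as in Lemma \ref{lem1} and its proof, and define
\[ \tilde f:=f+\langle a,Y(\cdot)\rangle. \]
Then $\tilde f=f$ on $U$, and with probability tending to $1$ we have $\tilde f<0$ on $\Xi\cap\Omega$.

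To control the points outside $\Omega$, put
\[ m_j:=\Lambda\big(\tilde f>-\eta,\ -jS\le f<(1-j)S\big),\qquad j=0,1,2,\dots \]
We apply (ii) to the three functions
\[ \chi(t+x),\qquad{\bf 1}\{0\le t<S\}\chi(t+x),\qquad{\bf 1}\{t<-S\}\chi(t+x+\eta). \]
With probability tending to $1$, all three errors, multiplied by $M$, are at most $D^{3/5}$. By (\ref{exp}) and $\sigma^2\le2$, for large $D$ we then have
\begin{align*}
\Lambda(\{\tilde f\ge0\}\cap\Omega)&\le M\Prob(t+\sigma\zeta>-\eta)+D^{3/5}\le\theta e^{1+\eta}D+D^{3/5}\le D-2,\\
m_0&\ge\tfrac12\theta D(1-e^{-S})-D^{3/5}\ge\theta D/3,\\
m_2&\le M\Prob(\sigma\zeta>S-2)+D^{3/5}\le2D^{3/5}.
\end{align*}
Also $m_0\le D$. For $j>2$, the Pr\'ekopa--Leindler inequality gives $m_2\ge m_0^{1-2/j}m_j^{2/j}$, and hence $m_j\le D^{1-j/6}$. Since $R/S\to\infty$,
\[ \Lambda(\{\tilde f\ge0\}\setminus\Omega)\le\sum_{j>R/S}D^{1-j/6}\to0. \]
The process $\Xi\setminus\Omega$ is independent of $\tilde f$. So, with probability tending to $1$, it has no point in $\{\tilde f\ge0\}$, and $\Lambda(\tilde f\ge0)\le D-1$.
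\end{proof}

\section{Polarity and the proof of Theorem \ref{t3}}\label{sec4}

We assume that $o\in{\rm int}\,K$ and recall some facts from \cite[Sections 2 and 3]{BS10}. Let $K^*$ be the polar body. Choose a continuous positive function $\varphi$ on $K^*$ that equals $\|x\|^{-d-1}/|S^{d-1}|$ outside $K_1^*:=(K_1)^*$. The polar of $K^{(n)}$ is the convex hull of $K_1^*$ and $n$ independent points with density $\varphi$ on $K^*\setminus K_1^*$. Except on an event of exponentially small probability, the convex hull of these points alone contains $K_1^*$ in its interior. For a convex body $M$ with $K\subset M\subset K_1$,
\begin{equation}\label{polar}
W(M)-W(K)=2\int_{K^*\setminus M^*}\varphi(x)\,\D x.
\end{equation}

A \emph{cap} of a convex body $L$ is its intersection with a closed halfspace, and the \emph{wet part} $L(t)$ is the union of the caps of volume at most $t$. We write $m_L(x)$ for the volume of the Macbeath region $L\cap(2x-L)$, taken in the affine hull of $L$.

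We also need to pass between fixed and Poisson sample sizes. For independent points with a common density, let $p_n$ be the probability that the first $k+1$ of $n$ points span a $k$-face of their convex hull. The expected number of $k$-faces is $\binom n{k+1}p_n$. For a Poisson number of points with mean $\lambda$, it is $\lambda^{k+1}\E p_{N+k+1}/(k+1)!$, where $N$ is Poisson with mean $\lambda$. Since $p_n$ is nonincreasing and $N/\lambda$ is exponentially concentrated at $1$, the first quantity is asymptotic to $c\ln^{d-1}n$ if and only if the second is asymptotic to $c\ln^{d-1}\lambda$.

\begin{lem}\label{lem2}
Let $Q$ be a $d$-polytope and $\varphi$ a continuous positive function on $Q$. The convex hull $\Pi_\lambda$ of a Poisson process on $Q$ with intensity $\lambda\varphi$ satisfies
\[ \E f_k(\Pi_\lambda)\sim\gamma_{d,k}T(Q)\ln^{d-1}\lambda\qquad(\lambda\to\infty). \]
\end{lem}

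\begin{proof}
For constant $\varphi$ this is (\ref{BBR}). We reduce the general case to it by localizing at the vertices. Let $\epsilon>0$. Choose $r>0$ so small that the balls $B(v,2r)$ around the vertices $v$ are disjoint, and that in each of them $Q$ agrees with its tangent cone at $v$ and $\varphi$ varies by a factor of at most $1+\epsilon$. A cap is called \emph{long} if it lies in none of the balls $B(v,r)$. Implied constants may depend on $Q$, $\varphi$ and $r$.

We first show that, as $t\to0$,
\begin{equation}\label{long}
\text{the long caps of volume at most $t$ cover a set of volume }O(t\ln^{d-2}(1/t)).
\end{equation}
Let $C=Q\cap\{\psi\ge0\}$ be such a cap, with $\psi$ affine, and let $v$ be a vertex maximizing $\psi$. There is $z\in C$ with $\|z-v\|>r$. Write $z-v$ as a nonnegative combination of the unit edge directions at $v$. One of them, say $e$, has a coefficient at least $r_0:=r/f_1(Q)$. Since $\psi$ is nonincreasing in all edge directions at $v$, the cap contains $[v,v+r_0e]$.

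Take the midpoint of this segment as origin, let $\pi$ be the orthogonal projection along $e$, and let $l$ be the diameter of $Q$. Near the origin, $Q$ agrees with a convex cone containing $Q$ and $\R e$. Hence $\alpha(\pi Q+[-2le,2le])\subset Q$ for some $\alpha=\alpha(Q,r)\in(0,1)$. For $x\in C$, the set
\[ \alpha\big((\pi Q\cap(2\pi x-\pi Q))+\langle x,e\rangle e+[-le,le]\big) \]
lies in $Q$ and is symmetric about $\alpha x\in C$. At least half of it lies in $C$, so $m_{\pi Q}(\pi x)=O(t)$. Now triangulate $\pi Q$. Suppose that $\pi x$ has barycentric coordinates $b_0,\dots,b_{d-1}$ in one of the simplices, with $b_0$ the largest. Its Macbeath region contains the box $|b_i'-b_i|\le b_i/d$, $1\le i\le d-1$, and therefore $b_1\cdots b_{d-1}=O(t)$. This condition defines a set of measure $O(t\ln^{d-2}(1/t))$. As there are only finitely many pairs $(v,e)$, (\ref{long}) follows.

Next we use the economic cap covering theorem \cite{BL88, Bar07}. For $t\le t_0$, it provides caps $C_i$ of volume $O(t)$ and disjoint convex sets $C_i'\subset C_i$ of volume at least $ct$, such that every cap of volume at most $t$ lies in some $C_i$. By (\ref{long}), only $O(\ln^{d-2}(1/t))$ of the $C_i$ are long. Hence the $d$-tuples of points lying in a common long cap of volume at most $t$ form a set of measure $O(t^d\ln^{d-2}(1/t))$. The cap cut off by a facet of $\Pi_\lambda$ has no point of the process in its interior. Splitting according to its volume at the levels $2^j/\lambda$ and using the Mecke formula, we see that the expected number of facets with a long cap is
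\[ O\Big(\sum_{j\ge0}2^{jd}e^{-c2^j}\ln^{d-2}\lambda+\lambda^de^{-c\lambda}\Big)=O(\ln^{d-2}\lambda). \]

Let $\Sigma_v$ be the expected number of sets of $k+1$ points of the process that lie on the boundary of a halfspace whose cap is contained in $B(v,r)$ and has no point of the process in its interior. Since $\Pi_\lambda$ is almost surely simplicial and each $k$-face lies in a facet,
\begin{equation}\label{local}
\E f_k(\Pi_\lambda)=\sum_v\Sigma_v+O(\ln^{d-2}\lambda).
\end{equation}
The definition of $\Sigma_v$ is unchanged if $Q$ is replaced by its tangent cone at $v$. For constant intensity $s$, scaling therefore shows that $\Sigma_v=a_v(sr^d)$ with a function $a_v$ depending only on the cone and on $k$. This function is nondecreasing, because in the cone the count increases with $r$. By (\ref{local}) for constant intensity, $\sum_va_v(s)\sim\gamma_{d,k}T(Q)\ln^{d-1}s$.

In general, the Mecke formula expresses $\Sigma_v$ as the integral of $\prod_{i=0}^k\lambda\varphi(x_i)$ times a probability that is nonincreasing in the intensity on $B(v,r)$. Comparing $\varphi$ with its extreme values on this ball, and using the monotonicity of $a_v$, we obtain
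\[ (1+\epsilon)^{-k-1}a_v(\lambda r^d\min_Q\varphi)\le\Sigma_v\le(1+\epsilon)^{k+1}a_v(\lambda r^d\max_Q\varphi). \]
Summing over $v$ and letting $\lambda\to\infty$ and then $\epsilon\to0$ proves the lemma.
\end{proof}

Let $K=P$ be a polytope, so that $T(P^*)=T(P)$. We apply Lemma \ref{lem2} to $P^*$. Deleting the points in $P_1^*$ changes the convex hull only with exponentially small probability, which is negligible since face numbers are polynomially bounded in the number of points. Passing to a fixed sample size and to the polar body, we obtain
\[ \E f_{d-1-k}(P^{(n)})\sim\gamma_{d,k}T(P)\ln^{d-1}n. \]
By (\ref{polar}), half of $\E W(P^{(n)})-W(P)$ is the probability that an additional random point falls outside the polar of $P^{(n)}$. By symmetry (Efron's identity), this probability is $\E f_{d-1}(P^{(n+1)})/(n+1)$, up to an exponentially small error. This proves Theorem \ref{t3} for polytopes.

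Now suppose that $K$ is not a polytope, and put $Q:=K^*$. By \cite[Section 2]{BS10}, $\E W(K^{(n)})-W(K)\ge cV(Q(c/n))$ for large $n$, with $c=c(K)>0$. So it suffices to show that
\begin{equation}\label{infty}
V(Q(t))\big/\big(t\ln^{d-1}(1/t)\big)\to\infty\qquad(t\to0).
\end{equation}
We localize the slicing argument of \cite{BL88}. The following is known for a $k$-dimensional convex body $L$ and $0<s\le b_kV(L)$, with $b_k>0$ depending only on $k$ \cite{BL88, Bar07}:
\begin{equation}\label{mac}
\{m_L\le s\}\subset L(s/b_k),\qquad V(\{m_L\le s\})\ge b_k\,s\ln^{k-1}(V(L)/s).
\end{equation}
Let $C$ be a cap of $Q$ of depth $h_0>0$. For $h\le h_0$, let $L_h$ be the section of $C$ parallel to its base at distance $h$ from its top. Its $(d-1)$-volume is at least $c'h^{d-1}$, with $c'=c'(C)>0$. For $x\in L_h$, the Macbeath region $Q\cap(2x-Q)$ lies in a slab of width $2h$, and its central section is the largest one. Thus $m_Q(x)\le2h\,m_{L_h}(x)$. For small $t$, (\ref{mac}) in dimension $d-1$ gives
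\[ V(C\cap\{m_Q\le t\})\ge b_{d-1}\int_{t^{1/(2d)}}^{h_0}\frac t{2h}\ln^{d-2}\frac{2c'h^d}t\,\D h\ge b\,t\ln^{d-1}\frac1t, \]
where $b>0$ depends only on $d$. The body $Q$ has infinitely many extreme points, and hence arbitrarily many pairwise disjoint caps of positive depth. Together with the inclusion in (\ref{mac}), this proves (\ref{infty}) and completes the proof of Theorem \ref{t3}.

It remains to verify the optimality of $1/e$. Let $\Phi$ be a measure with a continuous positive density on a $d$-polytope $Q$. Besau, Sch\"utt and Werner \cite{BSW18} proved that the union of the caps of $\Phi$-measure at most $t$ has $\Phi$-measure asymptotic to
\begin{equation}\label{wet}
\frac{T(Q)}{d!\,d^{d-1}}\,t\ln^{d-1}\frac1t\qquad(t\to0).
\end{equation}
Take $Q=P^*$ and the density $2\varphi$. For $z\in P+B^d$, the cap $\{x\in P^*:\langle x,z\rangle\ge1\}$ has $\Phi$-measure $w(z)$. For small $t$, the union in question therefore agrees with $P^*\setminus P[t]^*$ up to a null set. By (\ref{polar}) and (\ref{wet}),
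\[ W(P[2d/n])-W(P)\sim\frac{2T(P)}{d^{d-1}(d-1)!}\,\frac{\ln^{d-1}n}n. \]
With Theorem \ref{t3}, this gives the first part of (\ref{sharp}).

Finally, suppose that Theorem \ref{t2} holds for some $\theta$, and apply it to the uniform distribution on a simplex $Q$ of volume $1$. Efron's identity gives
\[ \frac{\E f_0(Q_{n+1})}{n+1}=1-\E V(Q_n)\ge(1-\varepsilon_d)V(Q(\theta d/n)). \]
Letting $n\to\infty$ and using (\ref{BBR}) and (\ref{wet}), we get $(1-\varepsilon_d)\theta\le(d/(d+1))^{d-1}$. Hence $\theta\le1/e$, and the proofs of Theorems \ref{t1} and \ref{t2} are complete.

\end{document}
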